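\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\e}{\mathbf{e}_1}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}

\title{A short construction of highly irregular separated nets.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2019 Dymond and Kalu\v za found separated nets in $\R^d$, $d\geq 2$, which remain inequivalent to the integer lattice when the Lipschitz modulus of continuity is relaxed to $t(\log\frac1t)^{\alpha}$, for some small $\alpha=\alpha(d)>0$. We give a short, elementary proof of their theorem. The net is explicit, and the argument consists of a pigeonhole principle, a variance identity and a count of lattice points. It works for every $\alpha<1/4$ in every dimension $d\geq 2$. The same two lemmas yield the companion theorem on non-realisable densities, for the same exponents.
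\end{abstract}

\section{Introduction}

Burago and Kleiner~\cite{BK} and McMullen~\cite{McM} showed in 1998 that a separated net in $\R^d$, $d\geq2$, need not be bilipschitz equivalent to $\Z^d$. McMullen also showed that every separated net is equivalent to $\Z^d$ in a suitable H\"older sense. To study the range between these two results, Dymond and Kalu\v za~\cite{DK} introduced the following notion.

\begin{define}\label{d:hom}
Let $\omega$ be a modulus of continuity. A mapping $g\colon X\to Y$ between separated nets in $\R^d$ is a \emph{homogeneous $\omega$-mapping} if, for some $K>0$ and $a\in(0,1)$, the inequality
\[
\norm{g(x)-g(y)}\leq KR\,\omega\left(\frac{\norm{x-y}}{R}\right)
\]
holds whenever $R>0$, $x,y\in X\cap B(\zero,R)$ and $0<\norm{x-y}<aR$. A separated net $X$ is \emph{$\omega$-irregular} if there is no bijection $f\colon X\to\Z^d$ for which $f$ and $f^{-1}$ are both homogeneous $\omega$-mappings.
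\end{define}

Their main theorem \cite[Thm.~1.2]{DK} gives an $\omega$-irregular net for $\omega(t)=t(\log\frac1t)^{\alpha_0}$, with an unspecified exponent $\alpha_0(d)>0$. The purpose of this article is to give a simple proof of that theorem, in the following stronger form.

\begin{thm}\label{thm:main}
For each $d\geq2$ there is a separated net $X\subseteq\R^d$ which is $\omega$-irregular whenever $0<\alpha<\frac14$ and the modulus of continuity $\omega$ agrees with $t(\log\frac1t)^\alpha$ for all small $t$.
\end{thm}

The proof bounds the growth of restricted Lipschitz constants. For a bijection $f\colon X\to\Z^d$ and $R>0$, let
\[
L_f(R):=\max\set{\lip\bigl(f|_{X\cap B(\zero,R)}\bigr),\ \lip\bigl(f^{-1}|_{\Z^d\cap B(\zero,R)}\bigr)}.
\]
The introduction of \cite{DK} suggests that a power of $\log R$ should be a lower bound for the growth of $L_f(R)$, but leaves this unproved. We prove such a bound, and Theorem~\ref{thm:main} follows in a few lines.

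\begin{thm}\label{thm:growth}
For each $d\geq2$ there are $c>0$ and a separated net $X\subseteq\R^d$ such that every bijection $f\colon X\to\Z^d$ satisfies
\[
L_f(R)\geq c\left(\frac{\log R}{\log\log R}\right)^{1/4}\qquad\text{for all sufficiently large }R.
\]
\end{thm}

\subsection*{Connection to earlier proofs.}

The underlying strategy is due to Burago and Kleiner~\cite{BK}. One places thin chessboards at many scales. Along a segment which $f$ stretches almost maximally, one finds two adjacent cubes whose images are almost translates of each other, although their masses differ. The proof in \cite{DK} makes this quantitative in the continuous setting. It passes from the net to a homeomorphism by extension, compactness and degree theory. It then proves a dichotomy by induction on the dimension, iterates it while tracking the parameters, and estimates the volume of the image of a boundary layer of a cube.

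Discrete versions of the strategy for bilipschitz mappings were given by Magazinov~\cite{Mag} and by Cortez and Navas~\cite{CN}, so the idea of counting points in place of volume is not new here. The argument of \cite{CN} is particularly close to ours in spirit, and its basic constants are explicit and polynomial in the bilipschitz constant. It is written for the plane and counts the lattice points enclosed by Jordan curves. A recent finite-scale version by Haynes~\cite{Haynes}, also planar, compares areas using winding numbers. See \cite{SS} for a survey, and \cite{IV} for sufficient conditions for $\omega$-regularity.

Two observations shorten the present proof. First, since $\Z^d$ is a group, the mapping $y\mapsto f^{-1}(f(y)+v)$ permutes $X$ for each $v\in\Z^d$. This lets us compare the two cubes inside $X$, so the shape of their images plays no role and no topology is needed. Second, this comparison tolerates a small proportion of exceptional points. A mean square estimate is therefore enough, and a single identity provides it in all dimensions. Selecting a scale by the pigeonhole principle and then using the convexity of the Euclidean norm is a standard device of quantitative differentiation; compare \cite{BJLPS,LP}. The proofs of Theorems~\ref{thm:main} and~\ref{thm:growth} use no result from the literature.

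\subsection*{The continuous setting.}

Let $I^d:=[0,1]^d$ and let $\omega$ be defined on $(0,a)$. An injection $f\colon I^d\to\R^d$ is a \emph{bi-$\omega$-mapping} if there is $K>0$ such that both $g=f$ and $g=f^{-1}$ satisfy $\norm{g(x)-g(y)}\leq K\omega(\norm{x-y})$ whenever $0<\norm{x-y}<a$. Dymond and Kalu\v za obtain their net from a density $\rho$ for which the equation
\begin{equation}\label{eq:push}
f_\sharp\rho\leb=\leb|_{f(I^d)}
\end{equation}
has no bi-$\omega$ solution. We do not need such densities. However, our lemmas also give the second main result of their paper \cite[Thm.~1.7]{DK}, with the improved exponent.

\begin{thm}\label{thm:density}
Let $d\geq2$, $0<\alpha<\frac14$ and $\omega(t)=t(\log\frac1t)^\alpha$ on some interval $(0,a)$. In each of the spaces $C(I^d)$ and $L^\infty(I^d)$, those $\rho$ for which \eqref{eq:push} has a bi-$\omega$ solution form a $\sigma$-porous set.
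\end{thm}

By Baire's theorem, some positive continuous $\rho$ then admits no bi-$\omega$ solution, which is \cite[Thm.~1.6]{DK}. For bilipschitz mappings, results of this kind go back to Dymond, Kalu\v za and Kopeck\'a~\cite{DKK} and to Viera~\cite{Viera}. The idea of proving porosity by a chessboard perturbation adapted to the given density comes from \cite{DKK}.

\section{Preliminaries and Notation.}

Throughout, $d\geq2$ is fixed. The Euclidean norm is $\norm{\cdot}$, its open balls are $B(x,R)$, and $\e=(1,0,\dots,0)$. We use $\abs{A}$ for the cardinality of a finite set and $\leb$ for Lebesgue measure. A set $X\subseteq\R^d$ is a \emph{separated net} if the distances between its distinct points are bounded away from zero and the distance to $X$ is bounded on $\R^d$. A \emph{modulus of continuity} is a positive, strictly increasing, concave function on an interval $(0,a)$ which tends to $0$ at $0$.

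A subset $P$ of a normed space is \emph{porous} if for each point $x$ of the space there is $\beta\in(0,1)$ such that, for all small $\varepsilon>0$, some open ball of radius $\beta\varepsilon$ with centre within distance $\varepsilon$ of $x$ misses $P$. A \emph{$\sigma$-porous} set is a countable union of porous sets.

\paragraph{Dominoes.} We work at the scales
\[
r_j:=(j!)^3,\qquad\text{so that}\qquad r_{j+1}=(j+1)^3r_j.
\]

\begin{define}\label{d:domino}
A \emph{domino} of \emph{level} $j\geq10$ and \emph{size} $r_j$ is a pair of cubes
\[
Q=r_j\bigl(z+[0,1)^d\bigr),\qquad Q'=Q+r_j\e,
\]
where $z\in\Z^d$, $z_1$ is even and $z_2$ is divisible by $(j+1)^2$.
\end{define}

The cubes of the dominoes of level $j$ partition the union of slabs
\[
H_j:=\set{x\in\R^d\colon x_2\in[0,r_j)+(j+1)^2r_j\Z}.
\]
These slabs are so sparse that one set can be unbalanced on all dominoes at once.

\begin{lemma}\label{lemma:set}
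Suppose that in each domino one cube is declared \emph{heavy} and the other \emph{light}. Then some set $S\subseteq\Z^d$ contains at least $9/10$ of the lattice points of every heavy cube and at most $1/10$ of the lattice points of every light cube.
\end{lemma}

\begin{proof}
For each lattice point lying in some domino, consider the domino of lowest level containing it, and put the point in $S$ exactly when it lies in the heavy cube of that domino. The remaining lattice points may be treated arbitrarily.

Consider either cube of a domino of level $j$. For $10\leq i<j$, the period $(i+1)^2r_i$ of $H_i$ divides $r_j$, so $H_i$ contains exactly the proportion $(i+1)^{-2}$ of the lattice points of this cube. Since $\sum_{i\geq10}(i+1)^{-2}<1/10$, the given domino is the lowest one for at least $9/10$ of these points.
\end{proof}

\section{Proof of Main Results.}

The only other ingredient says that a Lipschitz mapping almost repeats itself across some domino. Its proof is in Section~\ref{s:geometric}.

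\begin{lemma}\label{lemma:geometric}
Let $\eta\in(0,1)$ and $L\geq1$, let $n\geq40dL^4\eta^{-3}$ be an integer and put $N:=2r_{2n}$. Let $f\colon\Z^d\cap[-N,N]^d\to\R^d$ be $L$-Lipschitz. Then there are a domino $(Q,Q')$ of size $r\geq r_n$ inside $[-N,N]^d$, a set $G\subseteq Q\cap\Z^d$ with $\abs{G}\geq(1-\eta)r^d$ and a vector $v$, equal to a difference of two values of $f$, such that
\begin{equation}\label{eq:translation}
\norm{f(x)+v-f(x+r\e)}\leq\frac{\eta r}{L}\qquad\text{for all }x\in G.
\end{equation}
\end{lemma}

\subsection{Irregular separated nets}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
In every domino $(Q,Q')$ declare $Q$ heavy. Take $S$ from Lemma~\ref{lemma:set} and define
\[
X:=\Z^d\cup\bigl(S+\tfrac12\e\bigr).
\]
This set contains $\Z^d$ and its points are at least $\frac12$ apart, so it is a separated net.

Fix a bijection $f\colon X\to\Z^d$. For $n\in\N$ put
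\[
\eta:=\frac1{20d},\qquad L:=\left(\frac{\eta^3n}{40d}\right)^{1/4},\qquad N:=2r_{2n}.
\]
We will show that $L_f(N^2)>L$ for all large $n$. This suffices: we have $\log N^2\leq13n\log n$ for large $n$, so for large $R$ the choice $n=\lfloor\log R/(13\log\log R)\rfloor$ gives $N^2\leq R$, and hence $L_f(R)>L$.

Let $n$ be so large that
\begin{equation}\label{eq:large}
1\leq L^2\leq\eta r_n\qquad\text{and}\qquad\norm{f(\zero)}+(\sqrt dL+1)N<N^2,
\end{equation}
and suppose that $L_f(N^2)\leq L$. Then $f$ is $L$-Lipschitz on $X\cap[-N,N]^d$, and Lemma~\ref{lemma:geometric} provides $Q$, $Q'$, $r$, $G$ and $v$. Since $v\in\Z^d$, the formula
\[
\tau(y):=f^{-1}\bigl(f(y)+v\bigr)
\]
defines a permutation of $X$. We claim that $\tau$ maps the set
\[
A:=(G\cap S)+\set{\zero,\tfrac12\e}\subseteq X\cap Q
\]
into the cube $Q^*:=Q'+[-2\eta r,2\eta r]^d$. Indeed, let $x\in G\cap S$ and $y\in\set{x,x+\frac12\e}$. By \eqref{eq:translation} and \eqref{eq:large},
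\[
\norm{f(y)+v-f(x+r\e)}\leq\frac L2+\frac{\eta r}L\leq\frac{2\eta r}L.
\]
The right-hand side is at most $N$, and $\norm{f(x+r\e)}\leq\norm{f(\zero)}+\sqrt dLN$. So both $f(y)+v$ and $f(x+r\e)$ lie in $B(\zero,N^2)$, where $f^{-1}$ is $L$-Lipschitz. It follows that $\norm{\tau(y)-(x+r\e)}\leq2\eta r$, which proves the claim.

Now we count. Since $Q$ is heavy and $\eta\leq1/40$,
\[
\abs{A}=2\abs{G\cap S}\geq2(0.9-\eta)r^d\geq1.75\,r^d.
\]
Each of the sets $\Z^d$ and $\Z^d+\frac12\e$ has at most
\[
\bigl((1+4\eta)r+1\bigr)^d\leq(1+5\eta)^dr^d\leq e^{1/4}r^d<1.3\,r^d
\]
points in $Q^*$. Since $Q'$ is light, at least $0.9\,r^d$ of these points of $\Z^d+\frac12\e$ are missing from $X$. Hence
\[
\abs{X\cap Q^*}<(2.6-0.9)r^d=1.7\,r^d<\abs{A},
\]
which contradicts the injectivity of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be the net above. Suppose that a bijection $f\colon X\to\Z^d$ and its inverse both satisfy Definition~\ref{d:hom} with constants $K$ and $a$. After decreasing $a$, we have $\omega(t)=t(\log\frac1t)^\alpha$ on $(0,a)$. Let $g\in\set{f,f^{-1}}$ and let $x\neq y$ be points of its domain in $B(\zero,R)$. Then $\frac12\leq\norm{x-y}<2R$, and Definition~\ref{d:hom}, applied with radius $2R/a$, gives
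\[
\frac{\norm{g(x)-g(y)}}{\norm{x-y}}\leq K\left(\log\frac{2R}{a\norm{x-y}}\right)^\alpha\leq K\left(\log\frac{4R}a\right)^\alpha.
\]
Thus $L_f(R)=O((\log R)^\alpha)$. As $\alpha<\frac14$, this contradicts Theorem~\ref{thm:growth}.
\end{proof}

\subsection{Non-realisable densities}

This subsection is not needed for the two theorems above. It uses Brouwer's invariance of domain \cite[Thm.~2B.3]{Hatcher}: a continuous injection from an open subset of $\R^d$ into $\R^d$ has open image.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Decreasing $a$ can only enlarge the class of bi-$\omega$-mappings, so we assume $a<1/e$. For every bi-$\omega$-mapping $f$ of $I^d$ there is $K\in\N$ such that
\begin{equation}\label{eq:K}
\norm{g(x)-g(y)}\leq K\left(\log\tfrac1\delta\right)^\alpha\max\set{\norm{x-y},\delta}
\end{equation}
for $g\in\set{f,f^{-1}}$, all $x,y$ in the domain of $g$ and all $\delta\in(0,a)$. For $\norm{x-y}<a$ this follows from $\omega(t)\leq(\log\frac1\delta)^\alpha\max\set{t,\delta}$, and for the other pairs from the boundedness of $g$. Let $P_K$ be the set of those $\rho$, in the space under consideration, for which \eqref{eq:push} has a bi-$\omega$ solution satisfying \eqref{eq:K}. Fix $K$, a function $\rho_0$ in this space and $\varepsilon\in(0,1)$. It suffices to find $\rho_1$ with $\norm{\rho_1-\rho_0}_\infty\leq\varepsilon$ such that the open ball of radius $\varepsilon/10$ about $\rho_1$ misses $P_K$.

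Choose $\eta\in(0,\frac13)$ with
\begin{equation}\label{eq:eta}
\bigl(\norm{\rho_0}_\infty+2\bigr)\bigl(\eta+(1+6\eta)^d-1\bigr)<\varepsilon/5.
\end{equation}
Put $N:=2r_{2n}$ and $L:=K(\log4N)^\alpha$. Since $L^4=O((n\log n)^{4\alpha})=o(n)$, we can fix $n$ such that
\[
n\geq40dL^4\eta^{-3},\qquad2\sqrt dL^2\leq\eta r_n,\qquad\frac1{4N}<a.
\]
Rescale $I^d$ to $W:=[-2N,2N]^d$ and dilate the target space by the same factor $4N$. This preserves supremum norms and the pushforward equation, and it turns \eqref{eq:K} with $\delta=1/(4N)$ into
\begin{equation}\label{eq:L}
\norm{g(x)-g(y)}\leq L\max\set{\norm{x-y},1}.
\end{equation}

In each domino inside $W$, declare heavy the cube over which $\rho_0$ has the larger integral. Decide ties and all other dominoes arbitrarily, and take $S$ from Lemma~\ref{lemma:set}. Let $b\colon\R^d\to[0,1]$ be continuous, with support in $(0,1)^d$ and integral $\frac12$, and define on $W$
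\[
\rho_1:=\rho_0+\varepsilon\sum_{x\in S}b(\,\cdot-x).
\]
Then $\norm{\rho_1-\rho_0}_\infty\leq\varepsilon$. If $\norm{\rho-\rho_1}_\infty<\varepsilon/10$, then every domino $(Q,Q')$ of size $r$ inside $W$ satisfies
\begin{equation}\label{eq:gap}
\abs{\int_Q\rho-\int_{Q'}\rho}\geq\left(\frac{0.9-0.1}2-\frac2{10}\right)\varepsilon r^d=\frac{\varepsilon r^d}5.
\end{equation}

Suppose that such a $\rho$ belongs to $P_K$, with solution $f$. Then $\leb(f(E))=\int_E\rho$ for all Borel sets $E\subseteq W$. By \eqref{eq:L}, Lemma~\ref{lemma:geometric} applies to the restriction of $f$ to $\Z^d\cap[-N,N]^d$ and provides $Q$, $Q'$, $r$, $G$ and $v$. The set $A:=G+[0,1)^d\subseteq Q$ has measure at least $(1-\eta)r^d$, and each $y\in A$ satisfies
\[
\norm{f(y)+v-f(y+r\e)}\leq2\sqrt dL+\frac{\eta r}L\leq\frac{2\eta r}L.
\]
Let $Q^*$ be the open cube of sidelength $(1+6\eta)r$ concentric with $Q'$; its closure lies in $W$. The point $y+r\e$ has distance at least $3\eta r>L$ from $\partial Q^*$. By \eqref{eq:L} for $f^{-1}$, its image has distance at least $3\eta r/L$ from $f(\partial Q^*)$. The segment from $f(y+r\e)$ to $f(y)+v$ therefore misses $f(\partial Q^*)$. The set $f(Q^*)$ is open and $f(\overline{Q^*})$ is compact, so $\partial f(Q^*)\subseteq f(\partial Q^*)$. Hence the segment stays in $f(Q^*)$.

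We conclude that $f(A)+v\subseteq f(Q^*)$, and so $\int_A\rho\leq\int_{Q^*}\rho$. Together with \eqref{eq:eta}, this gives
\[
\int_Q\rho-\int_{Q'}\rho\leq\norm{\rho}_\infty\bigl(\leb(Q\setminus A)+\leb(Q^*\setminus Q')\bigr)<\frac{\varepsilon r^d}5.
\]
The same argument with $A+r\e$, $-v$ and $-\e$ in place of $A$, $v$ and $\e$ gives this bound with $Q$ and $Q'$ exchanged. The two bounds contradict \eqref{eq:gap}.
\end{proof}

\section{A geometric property of Lipschitz mappings of the lattice.}\label{s:geometric}

We find two consecutive scales at which the maximal stretch of $f$ in the direction $\e$ is almost the same. We then examine a row of dominoes next to a maximally stretched segment of the larger scale.

\begin{proof}[Proof of Lemma~\ref{lemma:geometric}]
For $n\leq j\leq2n$ define
\[
D_j(x):=\frac{f(x+r_j\e)-f(x)}{r_j},
\]
wherever the right-hand side makes sense, and
\[
M_j:=\max\set{\norm{D_j(x)}^2\colon x\in\Z^d,\ \norm{x}_\infty\leq N-2r_j}.
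\]
All $M_j$ lie in $[0,L^2]$, so the $n$ differences $M_j-M_{j+1}$ have sum at most $L^2$. Fix $j$ with $n\leq j<2n$ and
\begin{equation}\label{eq:pigeon}
M_j-M_{j+1}\leq L^2/n.
\end{equation}
Write $r:=r_j$ and $m:=(j+1)^3$, so that $r_{j+1}=mr$. Let $p$ attain the maximum defining $M_{j+1}$ and put $u:=D_{j+1}(p)$.

Round the first coordinate of $p$ down to a multiple of $2r$ and the other coordinates down to multiples of $(j+1)^2r$. Call the resulting point $q$ and let
\[
Q_k:=q+kr\e+[0,r)^d,\qquad0\leq k\leq m.
\]
Since $j\geq n\geq10$, the pair $(Q_k,Q_{k+1})$ is a domino for every even $k<m$. Each $x\in Q_0$ satisfies $\norm{x-p}_\infty\leq(j+1)^2r$. Consequently, every point $y$ of $Q_0\cup\dots\cup Q_m$ satisfies
\[
\norm{y}_\infty\leq(N-2mr)+(j+1)^2r+mr\leq N-2r.
\]
In particular, $\norm{D_j}^2\leq M_j$ at all lattice points of these cubes.

Let $x\in Q_0\cap\Z^d$. As $f$ is $L$-Lipschitz,
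\begin{equation}\label{eq:near}
\norm{D_{j+1}(x)-u}\leq\frac{2L\norm{x-p}}{mr}\leq\frac{2\sqrt dL}{n}.
\end{equation}
By telescoping, the vectors $w_k:=D_j(x+kr\e)$, $0\leq k<m$, have mean $D_{j+1}(x)$. Expanding the squares and using \eqref{eq:pigeon} and \eqref{eq:near}, we obtain
\begin{align*}
\frac1m\sum_{k=0}^{m-1}\norm{w_k-u}^2
&=\frac1m\sum_{k=0}^{m-1}\norm{w_k}^2-\norm{u}^2-2\bigl\langle u,D_{j+1}(x)-u\bigr\rangle\\
&\leq M_j-M_{j+1}+\frac{4\sqrt dL^2}{n}\leq\frac{5dL^2}n.
\end{align*}
Average this inequality over $x\in Q_0\cap\Z^d$. At least half of the indices $k$ are even, so some even $k<m$ satisfies
\[
\frac1{r^d}\sum_{x\in Q_k\cap\Z^d}\norm{D_j(x)-u}^2\leq\frac{10dL^2}n\leq\eta\left(\frac\eta{2L}\right)^2.
\]
Take $(Q,Q'):=(Q_k,Q_{k+1})$. By Markov's inequality, the set
\[
G:=\set{x\in Q\cap\Z^d\colon\norm{D_j(x)-u}\leq\frac{\eta}{2L}}
\]
has at least $(1-\eta)r^d$ elements. Pick $x_0\in G$ and put $v:=f(x_0+r\e)-f(x_0)$. For $x\in G$, the left-hand side of \eqref{eq:translation} equals $r\norm{D_j(x_0)-D_j(x)}$, which is at most $\eta r/L$.
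\end{proof}

\section{Discussion and open problems.}

For an application to displacement equivalence, \cite[Prop.~1.4]{DK} arranges that the irregular net has natural density one, meaning that $\abs{X\cap B(\zero,R)}/\leb(B(\zero,R))\to1$. This is easily achieved here. In the construction of $X$, put a lattice point lying in no domino in $S$ exactly when its first coordinate is even. The reflection $x_1\mapsto-1-x_1$ then exchanges $S$ and $\Z^d\setminus S$, so $X$ has natural density $3/2$. A dilation, which does not affect $\omega$-irregularity, makes the density one.

The exponent $1/4$ arises as follows. With $n$ scales available, the error in \eqref{eq:translation} is of order $Lr/\sqrt n$. Applying $f^{-1}$ costs another factor $L$, and the result must be small compared with $r$. We therefore need $n$ of order $L^4$, while $n$ scales occupy a ball of radius $\exp(O(n\log n))$. We do not know whether this exponent is optimal. In particular, the argument does not reach the modulus $t\log\frac1t$, about which Dymond and Kalu\v za ask in \cite[Sec.~5]{DK}.

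\begin{quest}
How fast can $L_f(R)$ be forced to grow by a separated net $X\subseteq\R^d$, simultaneously for all bijections $f\colon X\to\Z^d$?
\end{quest}

\end{document}
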